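\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,alltt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\x{\mathtt{x}}
\newcommand\f{\mathtt{f}}
\newcommand\g{\mathtt{g}}
\newcommand\h{\mathtt{h}}
\newcommand\C{\mathtt{C}}
\newcommand\D{\mathtt{D}}
\newcommand\Zero{\mathbf{0}}
\newcommand\Sem[1]{\llbracket #1\rrbracket}
\newcommand\wt[1]{\langle #1\rangle}
\newcommand\rk[1]{\lVert #1\rVert}
\newcommand\fix{\mathsf{fix}}

\title[A short proof of the size-change principle]{A Short Proof of the Size-Change Principle for Mixed Inductive and Coinductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyvernat turned the size-change principle into a totality test for first-order
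recursive definitions over nested inductive and coinductive types. This paper
gives a short correctness proof. It follows one faulty branch of the result
through the recursive calls and treats that branch as a second argument, so
that one descent of ordinals handles both productivity and termination. The
published statement is false in two respects. We give a counterexample for
each, and prove the statement with these two points repaired.
\end{abstract}

\maketitle

\section{Introduction}

A type checker accepts the equation \texttt{f x = f x} at every function type,
so a proof assistant with unrestricted recursion needs a second test. For
inductive types one tests termination, for instance with the size-change
principle of Lee, Jones and Ben-Amram~\cite{LJB}. For coinductive types one
tests productivity. When the two kinds of types are nested, passing both tests
is not enough~\cite{AD}. The appropriate notion is \emph{totality}, which
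Hyvernat characterized by a parity condition~\cite{H25a} and for which he
designed a size-change test~\cite{H25b}.

His test builds a finite set $G^*$ of approximate calls $b\,\f\,u$. Here $u$
describes the argument of a recursive call and $b$ describes what is built above
it. The main theorem \cite[\S4.1]{H25b} asks that each ``coherent'' call be
productive in~$b$ or have a decreasing branch in~$u$. The argument goes through
a Smyth power domain, a second domain of operators, a formula for fixed points
as sums over infinite paths, a selection of ``infinitary'' occurrences of $\f$
in those paths, and a reading of weights as infinite sums of terms.

The proof below needs none of these. If a function is not total, some total
argument $v$ gives a result with a faulty branch~$\pi$. One structural induction
shows that a recursive call inherits the fault, so there is an infinite sequence
of such pairs $(v,\pi)$. After a shift of priorities, $\pi$ is itself a total
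value, and $b$ acts on $\pi$ just as $u$ acts on~$v$. Ramsey's theorem gives a
single call that describes a subsequence, and either hypothesis on that call
makes an ordinal decrease forever.

\subsection{Two corrections}

The theorem cannot be proved exactly as printed, because it is false. We change
two things, and Section~\ref{sub:examples} shows that both changes are needed.

\begin{enumerate}
\item The printed hypothesis allows the decreasing branch to be any branch
of~$u$. The test then accepts the following definition, which loops.
{\small\begin{alltt}
val stuck : prod(nat, nat) -> nat
  | stuck \{Fst = a; Snd = Zero y\} = a
  | stuck \{Fst = a; Snd = Succ n\} = stuck \{Fst = n; Snd = Succ n\}
\end{alltt}}\noindent
The published proof tacitly assumes that the branch can be composed with itself.
We add exactly this assumption, and say that the branch \emph{returns}.

\item The printed conclusion is that the fixed point of the call-graph is total
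when the symbol $\Omega$, which hides function calls, denotes~$\bot$. This fails
even after the first repair. In~\cite{H25b} it serves as a step towards totality
of the program. We prove totality of the program directly. We also obtain
totality of the fixed point of the call-graph when $\Omega$ stands for total
functions.
\end{enumerate}
The language, the priorities, the bounds and the graph $G^*$ are those
of~\cite{H25b}. No lemma of that paper is used.

\subsection{Recap of previous work}

Fix a finite set of \emph{names}. Each is either a constructor name $\C$ with an
odd \emph{priority}, or a field name $\D$ with an even priority. We assume that
there is at least one constructor name. \emph{Values} are the finite or infinite
trees
\[
  v \quad::=\quad \bot \;\mid\; \C\,v \;\mid\; \{\D_1=v_1;\dots;\D_n=v_n\}
  \qquad (n\geq0).
\]
A path from the root spells a word of names. A finite such word $c$ is a
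\emph{position}, and $v/c$ is the subvalue found there. We write $w_0\leq w$ if
$w_0$ comes from $w$ by replacing subvalues with~$\bot$. The \emph{principal
priority} of an infinite word is the largest one that occurs infinitely often.

\begin{defi}
A value is \emph{total} if it contains no $\bot$ and each of its infinite paths
has even principal priority.
\end{defi}

This is the definition used in~\cite{H25b}. Its agreement with the set-theoretic
meaning of types is the subject of~\cite{H25a}.

Terms, call-graphs, weights and collapsing come from~\cite{H14,H25b}. So does
the use of Ramsey's theorem for a non-associative composition, which
adapts~\cite{LJB}. Returning branches are modelled on the decreasing parameters
of~\cite{H14}. Reading size-change information as a relation between states is
standard~\cite{HJP}, and our ranks are a one-priority version of the signatures
of Streett and Emerson~\cite{SE}. Counting the output of a corecursive function
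as an extra input is an idea from the checkers of Mugda and
Agda~\cite{Abel,AD}. The new step is to make that input an actual total value,
for any nesting of types.

\subsection{Plan of the Paper}

Section~\ref{sec:sem} interprets terms as relations. Section~\ref{sec:calls}
follows a fault along the call-graph and shows that collapsing is sound.
Section~\ref{sec:scp} proves the theorem and checks the counterexamples.
Appendix~\ref{app:idem}, which the main proof does not use, shows that it is
enough to inspect idempotent loops. This was left as a question
in~\cite[\S4.3]{H25b}.

\section{Relational Semantics for Definitions}\label{sec:sem}

\subsection{Terms}

Terms in the variable $\x$ are given by
\begin{align*}
  t \quad::=\quad & \x \;\mid\; \C\,t \;\mid\; \{\D_1=t_1;\dots;\D_n=t_n\}
   \;\mid\; \C^-t \;\mid\; .\D\,t \\
   \mid\quad & \h\,t \;\mid\; \Omega\,t \;\mid\; \wt{W}\,t
   \;\mid\; t_1+\dots+t_m
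\end{align*}
with $n\geq1$ and $m\geq0$. The function name $\h$ is either $\f$, which is
being defined, or a library function~$\g$. We call $\C^-$ and $.\D$
\emph{destructors}. Addition is associative, commutative and idempotent, the
empty sum is written $\Zero$, and the other operations are multilinear.

Each unary operator $\ell$ denotes a map from values to sets of values.
\begin{itemize}
\item $\C$ sends $w$ to $\{\C\,w\}$.
\item $\C^-$ removes a leading $\C$, and $.\D$ selects the field $\D$. Both send
  $\bot$ to $\{\bot\}$ and any other unsuitable value to~$\emptyset$.
\item $\Omega$ sends every value to the set of \emph{all} values.
\item $\h$ denotes a given map, and $\wt W$ is defined in
  Section~\ref{sub:weights}.
\end{itemize}
Put $\Sem{\x}(v)=\{v\}$ and $\Sem{\ell\,t}(v)=\bigcup_{w\in\Sem t(v)}\ell(w)$. A
record term denotes all records with fields $w_i\in\Sem{t_i}(v)$, and a sum
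denotes a union. Enlarging the meaning of an operator or of a subterm can only
enlarge $\Sem t$. By induction on $s$,
\begin{equation}\label{eq:subst}
  v'\in\Sem t(v)\ \text{ and }\ v''\in\Sem s(v')
  \quad\text{imply}\quad v''\in\Sem{s[\x:=t]}(v).
\end{equation}

\subsection{Interpreting recursive definitions}

A list of clauses $\f\,p_i=r_i$ is represented by $T=\sum_i r_i[p_i:=\x]$, in
which each pattern variable is replaced by the destructors that extract it
from~$\x$. For instance, the clause \texttt{f (Succ n) = g (f n)} contributes
$\g\,\f\,\mathtt{Succ}^-\x$. Such a term contains neither $\Omega$ nor weights,
and never applies a $\C^-$ to a subterm containing~$\f$. We call any term with
these properties a \emph{definition}.

A set-valued map $F$ is \emph{total} if $F(v)$ contains only total values
whenever $v$ is total. Library functions are assumed total.

\begin{defi}
$F$ is a \emph{solution} of $T$ if, for every total $v$ and every $w\in F(v)$,
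there is $w_0\leq w$ in $\Sem T(v)$, where $\f$ is interpreted by~$F$.
\end{defi}

The usual semantics $f$ of a well-typed program with exhaustive clauses is a
solution. Take $F(v)=\{f(v)\}$ on the argument type and $F(v)=\emptyset$
elsewhere; then $f(v)$ is produced by the summand of $T$ for the first matching
clause. The non-deterministic semantics $\fix(T)$ of~\cite{H25b} is a solution
too, with $F(v)$ the set of summands of $\fix(T)(v)$. Indeed, the condition
above is one half of the fixed point equation in the Smyth order. We never need
a fixed point to be the least one.

\subsection{Tests}

A \emph{test} is an infinite word $\pi$ of names with odd principal priority. A
value $w$ \emph{fails} $\pi$ if $\pi$ is a path of $w$, or if some prefix of
$\pi$ leads to $\bot$ in~$w$. A value is total exactly when it fails no test. If
$w$ fails $\pi$, so does every $w_0\leq w$.

For each name $a$ of priority $p$, introduce a \emph{mirror} name $\bar a$ of
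priority $p+1$. Thus $\bar\D$ is a constructor name and $\bar\C$ is a field
name. Let $\bar\pi$ be the value over the mirror names whose only infinite path
spells the mirror of $\pi$, all its records having one field. Since parities
have been exchanged, \emph{$\bar\pi$ is total}.

\section{Call-Graphs and Their Approximations}\label{sec:calls}

\subsection{Call-graphs}

A \emph{call} is a term $b\,\f\,u$, where $u$ has no function names and $b$ is a
word in the letters $\C$, $\{\D=\cdot\}$, $.\D$, $\Omega$ and $\wt W$. The calls
of a definition are given by
\begin{gather*}
  G(\x)=\emptyset,\qquad
  G\big(\textstyle\sum_i t_i\big)=\bigcup_i G(t_i),\qquad
  G(\ell\,t)=\ell\,G(t)\quad\text{for }\ell\in\{\C,\C^-,.\D\},\\
  G(\{\D_1=t_1;\dots;\D_n=t_n\})=\textstyle\bigcup_i\{\D_i=G(t_i)\},\\
  G(\g\,t)=\Omega\,G(t),\qquad
  G(\f\,t)=\{\f\,t^\Omega\}\cup\Omega\,G(t).
\end{gather*}
Operators are applied to sets elementwise, and $t^\Omega$ is $t$ with each
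function name replaced by~$\Omega$.

The \emph{mirror} of $b=\ell_1\cdots\ell_k$ is the term
$b^*=\ell_k^*\cdots\ell_1^*\,\x$ over the mirror names, where
\[
  \C^*=.\bar\C,\qquad \{\D=\cdot\}^*=\bar\D^-,\qquad (.\D)^*=\bar\D,\qquad
  \Omega^*=\Omega,
\]
and $\wt W^*$ is $\wt W$ with its indices shifted by one. The mirror transforms
a test on the result of the caller into a test on the result of the callee. Note
that $b^*$ contains no record.

\begin{defi}
A \emph{state} is a pair $(v,\pi)$ of a total value and a test. The call
$b\,\f\,u$ \emph{leads} from $(v,\pi)$ to $(v',\pi')$ if $v'\in\Sem u(v)$ and
$\bar\pi'\in\Sem{b^*}(\bar\pi)$. Given a solution $F$, the state $(v,\pi)$ is
\emph{bad} if some element of $F(v)$ fails~$\pi$.
\end{defi}

\begin{prop}\label{prop:step}
From every bad state, some call of $G(T)$ leads to a bad state.
\end{prop}

\begin{proof}
If $(v,\pi)$ is bad, some element of $\Sem T(v)$ fails $\pi$, because $F$ is a
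solution. So it suffices to prove the following for subterms $t$ of $T$, by
induction on~$t$: \emph{if $w\in\Sem t(v)$ fails a test $\pi$, then a call of
$G(t)$ leads from $(v,\pi)$ to a bad state.}
\begin{itemize}
\item The case $t=\x$ cannot occur, as $v$ is total. Sums are immediate.

\item Let $t=\C\,t'$. Then $\pi=\C\pi_1$, and an element of $\Sem{t'}(v)$
fails~$\pi_1$. Induction gives a call from $(v,\pi_1)$. Prefix it with $\C$,
whose mirror sends $\bar\pi$ to~$\bar\pi_1$. For a record, do the same in the
field named by the first letter of~$\pi$.

\item Let $t=.\D\,t'$. Then $w$ comes from an element of $\Sem{t'}(v)$ that
fails $\D\pi$, even when that element is~$\bot$. Induction gives a call from
$(v,\D\pi)$. Prefix it with $.\D$, whose mirror sends $\bar\pi$
to~$\overline{\D\pi}$. For $t=\C^-t'$ the same reasoning would give a call in
$G(t')$. That set is empty, so this case cannot occur.

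\item Let $t=\h\,t'$, so that $w\in\h(w')$ for some $w'\in\Sem{t'}(v)$. If $w'$
is not total, it fails some~$\pi_1$. Induction gives a call from $(v,\pi_1)$.
Prefix it with $\Omega$, which relates $\bar\pi$ to~$\bar\pi_1$. If $w'$ is
total, then $\h=\f$, because library functions are total. Hence $(w',\pi)$ is
bad. The call $\f\,t'^{\,\Omega}$ leads to it, since
$\Sem{t'}(v)\subseteq\Sem{t'^{\,\Omega}}(v)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Weights and ranks}\label{sub:weights}

Sections~\ref{sub:weights} and~\ref{sub:collapse} apply both to the original
names and to their mirrors. For $p$ odd and $v$ total, define an ordinal
\[
  \rk v_p=\sup\big(\rk{v/c\C}_p+1\big).
\]
The supremum ranges over the positions $c\C$ of $v$ such that $\C$ has priority
$p$ and $c$ has no letter of even priority above~$p$. This recursion is well
founded, since an infinite chain would give a path of $v$ with odd principal
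priority. For non-total $v$ put $\rk v_p=\infty$, which is above all ordinals
and equal to its own successor. The definition gives at once:
\begin{itemize}
\item[(R1)] $\rk{\C\,v}_p$ is $\rk v_p+1$ if $\C$ has priority $p$, and
  $\rk v_p$ otherwise;
\item[(R2)] $\rk{v/\D}_p\leq\rk v_p$ if $\D$ has priority below~$p$.
\end{itemize}

For an integer $k<0$, read $\alpha\leq\beta+k$ as $\alpha+|k|\leq\beta$. For
$k=\infty$, read it as true. The successor preserves and reflects the order, so
$\alpha\leq\beta+k$ and $\beta\leq\gamma+k'$ imply $\alpha\leq\gamma+(k+k')$.

A \emph{weight} $W$ assigns to each priority $p$ a component
$W_p\in\mathbb Z\cup\{\infty\}$, with $W_q\leq0$ for even~$q$. (The rules below
create no other weights.) We say that $W$ \emph{sees} an odd $p$ if $W_q=0$ for
all even $q>p$. Define
\[
  \wt W(v)=\big\{\,v'\ \bigm|\ \rk{v'}_p\leq\rk v_p+W_p
  \text{ for every $p$ that $W$ sees}\,\big\}.
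\]
For a letter of priority $p$, let $|\ell|$ be the vector with $p$-th component
$+1$ if $\ell$ is $\C$ or $\{\D=\cdot\}$, and $-1$ if $\ell$ is a destructor.
Its other components are zero.

Fix bounds $B\geq1$ and $D\geq0$. The \emph{rounding} $\lceil W\rceil$ replaces
components below $-B$ by $-B$, and components that are at least $B$ by~$\infty$.

\begin{lem}\label{lem:weights}
As relations on values:
\begin{enumerate}
\item $\wt0$ contains the identity, and $\ell\subseteq\wt{|\ell|}$ for
  $\ell\in\{\C,\C^-,.\D\}$;
\item the composite $\wt V\wt W$ is contained in $\wt{V+W}$;
\item $\wt W\subseteq\wt{\lceil W\rceil}$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) follows from (R1), (R2) and $\rk\bot_p=\infty$, because $|.\D|$ only
sees priorities above that of~$\D$. For (2), even components are non-positive,
so if $V+W$ sees $p$ then both $V$ and $W$ do. The two inequalities then
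compose. For (3), rounding never decreases a component, and it does not change
which components are zero.
\end{proof}

\subsection{Collapsing}\label{sub:collapse}

Terms are reduced by the following rules, in which $\delta$ is a destructor.
\begin{enumerate}
\item $\C^-\C\,t\to t$ and $.\D\{\dots;\D=t;\dots\}\to t$.
\item Any other destructor applied to a $\C\,t$ or to a record gives $\Zero$.
\item Each of $\delta\Omega t$, $\Omega\C t$, $\Omega\Omega t$, $\Omega\wt Wt$
  and $\wt W\Omega t$ gives $\Omega t$. Applying $\Omega$ or $\wt W$ to
  $\{\D_1=t_1;\dots;\D_n=t_n\}$ gives $\sum_i\Omega t_i$.
\item $\wt W\C t\to\wt{W+|\C|}t$, \ $\delta\wt Wt\to\wt{W+|\delta|}t$ \ and \
  $\wt V\wt Wt\to\wt{V+W}t$.
\end{enumerate}
Normal forms are computed innermost first. Two more rules discard information:
\begin{enumerate}
\item[(5)] $t\to\wt0t$ and $\wt Wt\to\wt{\lceil W\rceil}t$.
\end{enumerate}
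We say that $s$ \emph{simplifies} to $t$, and write $s\Rightarrow t$, if $t$ is
obtained by finitely many uses of (1)--(5) on subterms. This relation is
compatible with substitution on both sides.

\begin{lem}\label{lem:sound}
If $s\Rightarrow t$, then $\Sem s(v)\subseteq\Sem t(v)$ for all $v$.
\end{lem}

\begin{proof}
It suffices to check each rule. Groups (1) and (2) are clear. In group (3), if
the left side has a value then so do its subterms, and the right side then
contains all values. Groups (4) and (5) follow from Lemma~\ref{lem:weights}.
\end{proof}

To \emph{collapse} a normal form, insert $\wt0$ above any constructor or record
lying below the first $D$ levels, and above the $D$ innermost destructors of any
longer sequence of destructors. Then normalize and round all weights. There are
finitely many possible results.

A call $b\,\f\,u$ is simplified, normalized or collapsed by treating $u$ and
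$b^*$ in this way. It is $\Zero$ if either of them is. This is the convention of
negated weights for $b$ in~\cite{H25b}.\footnote{In particular, a weight in $b$
absorbs a one-field record, as in the examples of \cite[\S4.2]{H25b}. Producing
$\Omega$ instead would also be sound, by the argument for group~(3).} Calls
compose by
\[
  (b\,\f\,u)\circ(b'\,\f\,u')=bb'\,\f\,\big(u'[\x:=u]\big),
  \qquad\text{where}\quad (bb')^*=b'^*[\x:=b^*].
\]
Composition is associative and compatible with $\Rightarrow$. Let
$\sigma\diamond\sigma'$ be the collapse of the normal form of
$\sigma\circ\sigma'$, so that
$\sigma\circ\sigma'\Rightarrow\sigma\diamond\sigma'$. Equation~\eqref{eq:subst}
and Lemma~\ref{lem:sound}, applied to both halves of a call, give the following.

\begin{cor}\label{cor:leads}
If $\sigma$ leads from $s$ to $s'$ and $\sigma'$ leads from $s'$ to $s''$, then
$\sigma\circ\sigma'$ leads from $s$ to~$s''$. If a call leads from $s$ to $s'$,
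so do all its simplifications. In particular, none of them is~$\Zero$.
\end{cor}

The \emph{call-graph} $G$ consists of the summands of the normal forms of the
calls in $G(T)$. Proposition~\ref{prop:step} holds for $G$ as well, by
Corollary~\ref{cor:leads} and because sums denote unions. Let $G^*$ be the
closure of $G$ under $\diamond$, with $\Zero$ omitted. It is finite, and its
elements are called \emph{loops}. As in~\cite{H25b}, a composite
$\sigma\diamond\sigma'$ is one loop even if its argument is a sum.
Appendix~\ref{app:idem} treats the variant in which sums are split.

\section{The Size-Change Principle}\label{sec:scp}

\subsection{The principle}

\begin{defi}
A loop $\sigma$ is \emph{coherent} if some call $\tau$ simplifies both to
$\sigma$ and to $\sigma\diamond\sigma$, and does not simplify to~$\Zero$.
\end{defi}

\begin{rem}
In~\cite{H25b}, coherence means that $\sigma$ and $\sigma\diamond\sigma$ have a
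common upper bound $\tau\neq\Zero$ in a syntactic preorder~$\leq$. By the
definition of that preorder, $s\Rightarrow t$ implies $t\leq s$. Our coherent
loops are therefore among those inspected there.\footnote{This holds even if
$\tau\neq\Zero$ is read modulo the preorder. Interpret $\f$ and all weights
like~$\Omega$. Each inequality $s\leq t$ generating the preorder then gives
$\Sem t\subseteq\Sem s$. Moreover, innermost reduction preserves
$\Sem{\cdot}(\bot)$, and this set is non-empty for normal forms other
than~$\Zero$. So $\Zero\leq\tau$ forces $\tau$ to reduce to~$\Zero$.}
\end{rem}

A \emph{branch} of a normal form $u$ is a path $\beta$ from the root to $\x$
that avoids~$\Omega$. If $u$ is a sum, we mean a branch common to its summands;
sums only arise at an $\Omega$, so the summands have the same branches.

A branch consists of constructors and fields that spell a position $c$, then
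possibly a weight $\wt W$, then destructors that extract a position~$d$. We say
that it \emph{writes} at $c$ and \emph{reads} at~$d$. Its weight $|\beta|$ is
the sum of $W$ and of the $|\ell|$ over its other letters. If $b$ contains no
$\Omega$, then $b^*$ is a single branch, and we put $|b|_p=|b^*|_{p+1}$. So
constructors and fields count negatively in~$b$.

\begin{defi}
The branch $\beta$ \emph{returns} if $d=ce$ for some word $e$, or if $c=de$
where $e$ contains no field name.
\end{defi}

When $|\beta|$ has a negative component, this says precisely that
$\beta[\x:=\beta]$ reduces to a branch, rather than to $\Zero$ or to a term
containing~$\Omega$.

\begin{lem}\label{lem:descent}
Let $\beta$ be a returning branch of $u$. Suppose that for some odd $p$ we have
$|\beta|_p<0$, and $|\beta|_q\geq0$ for all $q>p$. Then there is no infinite
sequence of total values with $v_{k+1}\in\Sem u(v_k)$ for all~$k$.
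\end{lem}

\begin{proof}
Suppose there is one, and take $W=0$ if $\beta$ carries no weight. For every
$k$, the subvalues $v_k/d$ and $v_{k+1}/c$ exist, and
$v_{k+1}/c\in\wt W(v_k/d)$. We obtain $v_{k+1}/d$ from $v_{k+1}/c$ by applying
destructors along $e$ if $d=ce$, and by applying the constructors of $e$ if
$c=de$. In both cases these letters have total weight $|\beta|-W$. By
Lemma~\ref{lem:weights}, $|\beta|$ is a weight and
\[
  v_{k+1}/d\ \in\ \wt{|\beta|}(v_k/d).
\]
The even components of $|\beta|$ above $p$ are both non-positive and
non-negative, so $|\beta|$ sees~$p$. Hence $\rk{v_{k+1}/d}_p<\rk{v_k/d}_p$ for
all $k$, which is impossible for ordinals.
\end{proof}

We use Ramsey's theorem~\cite{Ramsey} in its usual form: if the pairs of natural
numbers are given finitely many colors, some infinite set has all its pairs of
one color.

\begin{thm}[size-change principle]\label{thm:main}
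Let $T$ be a definition. Suppose that every coherent loop $b\,\f\,u$ of $G^*$
satisfies one of these conditions:
\begin{enumerate}
\item $b$ contains no $\Omega$, and for some even $p$ we have $|b|_p<0$, and
  $|b|_q\geq0$ for all $q>p$;
\item $u$ has a returning branch $\beta$, and for some odd $p$ we have
  $|\beta|_p<0$, and $|\beta|_q\geq0$ for all $q>p$.
\end{enumerate}
Then every solution of $T$ is total.
\end{thm}

The word ``positive'' in~\cite{H25b} is rendered here by $\geq0$, as the
examples of that paper require.

\begin{proof}
A non-total solution has a bad state. Proposition~\ref{prop:step} then gives
states $s_0,s_1,\dots$ and calls $\alpha_n\in G$ leading from $s_n$
to~$s_{n+1}$. For $i<j$, put
\[
  \tau_{ij}=\alpha_i\circ\dots\circ\alpha_{j-1},\qquad
  \sigma_{ij}=(\cdots(\alpha_i\diamond\alpha_{i+1})\diamond\cdots)
  \diamond\alpha_{j-1}.
\]
We have $\tau_{ij}\Rightarrow\sigma_{ij}$. By Corollary~\ref{cor:leads}, both
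lead from $s_i$ to $s_j$, and $\sigma_{ij}$ lies in the finite set~$G^*$.
Ramsey's theorem gives $n_0<n_1<\cdots$ such that all the $\sigma_{n_kn_l}$ are
the same loop $\sigma=b\,\f\,u$.

The call $\tau_{n_0n_2}$ simplifies to $\sigma$ and not to~$\Zero$. It equals
$\tau_{n_0n_1}\circ\tau_{n_1n_2}$, so it also simplifies to $\sigma\circ\sigma$
and then to $\sigma\diamond\sigma$. Thus $\sigma$ is coherent.

Write $s_{n_k}=(v_k,\pi_k)$. We have two infinite sequences of total values,
with
\[
  v_{k+1}\in\Sem u(v_k)\qquad\text{and}\qquad
  \bar\pi_{k+1}\in\Sem{b^*}(\bar\pi_k).
\]
By Lemma~\ref{lem:descent}, the first sequence rules out condition~(2). Suppose
that (1) holds. Then the branch $b^*$ satisfies the inequalities of
Lemma~\ref{lem:descent} at the odd priority $p+1$. It writes and reads at
positions of $\bar\pi_1$, so one of these positions is a prefix of the other.
The position at which it writes has no field name, as $b^*$ has no record. Hence
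$b^*$ returns, and the second sequence contradicts Lemma~\ref{lem:descent}.
\end{proof}

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:main}, the usual semantics of the
program is total, and so is $\fix(T)$. So is $\fix(G)$ once each $\Omega$ in $G$
is replaced by a total function. In particular, $\fix(G)$ itself is total if $G$
contains no~$\Omega$.
\end{cor}

\begin{proof}
The first two are solutions of $T$. For the third, the sum of the modified calls
is a definition whose call-graph is again~$G$.
\end{proof}

\subsection{Examples}\label{sub:examples}

The stream \texttt{nats x = \{Head = x; Tail = nats (Succ x)\}} has one call,
with $b=\{\mathtt{Tail}=\cdot\}$. Its mirror is $\overline{\mathtt{Tail}}^-\x$,
a structural decrease on the test. In the loops listed in \cite[\S4.2]{H25b} for
\texttt{length} and \texttt{sums}, the branch used for condition~(2) always has
$c$ as a prefix of~$d$. The added requirement thus costs nothing on those
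examples.

\subsubsection*{The branch has to return}

Consider \texttt{stuck}, with priority $0$ for pairs and $1$ for \texttt{nat}.
Its only call has an empty $b$ and the argument
\[
  u=\{\mathtt{Fst}=\mathtt{Succ}^-.\mathtt{Snd}\,\x;\ \
      \mathtt{Snd}=\mathtt{Succ}\,\mathtt{Succ}^-.\mathtt{Snd}\,\x\}.
\]
The term $u[\x:=u]$ reduces to $u$. For $D\geq2$ and any $B$, this call is
therefore the only loop, up to null weights. The branch
$\{\mathtt{Fst}=\mathtt{Succ}^-.\mathtt{Snd}\,\x\}$ has weight $-1$ at priority
$1$ and weight $0$ elsewhere, so the printed hypothesis holds. Yet
\texttt{stuck} and $\fix(G)$ both give $\bot$ on any total pair whose second
component is a successor. The branch writes at \texttt{Fst} and reads below
\texttt{Snd}, so it does not return.

\subsubsection*{$\Omega$ cannot be read as $\bot$}

Let \texttt{g} be a total function on \texttt{nat}, and consider
{\small\begin{alltt}
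  data job where Start : nat -> job | Run : nat -> job
  val f : job -> nat
    | f (Start n)      = f (Run (g n))
    | f (Run (Succ n)) = f (Run n)
    | f (Run (Zero y)) = Zero y
\end{alltt}}\noindent
The calls are $\alpha=\f\,(\mathtt{Run}\,\Omega\,\mathtt{Start}^-\x)$ and
$\gamma=\f\,(\mathtt{Run}\,\mathtt{Succ}^-\mathtt{Run}^-\x)$. For $D\geq2$, the
loops are $\alpha$ and the collapsed powers of~$\gamma$. Since
$\alpha\diamond\alpha=\Zero$, the loop $\alpha$ is not coherent. The others
satisfy condition~(2) with a returning branch, so \texttt{f} is total.

If $\Omega$ yields $\bot$, however, then $\alpha$ sends $\mathtt{Start}\,n$ to
$\mathtt{Run}\,\bot$, and $\gamma$ sends $\mathtt{Run}\,\bot$ to itself. Hence
$\fix(G)(\mathtt{Start}\,n)=\bot$, contrary to the printed conclusion.

\section*{Concluding Remarks}

\subsubsection*{Other collapsing functions}
The proof uses two facts about $\diamond$: it has finitely many values, and
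$\sigma\circ\sigma'\Rightarrow\sigma\diamond\sigma'$. Any other way of keeping
calls bounded with these two properties gives a correct test.

\subsubsection*{Mutual recursion}
It is enough to add the name of the current function to each state. The call
given by Ramsey's theorem leads both into and out of $s_{n_1}$, so it goes from
a function to itself.

\subsubsection*{Matching on the result of a call}
If $\C^-$ may occur in $b$, take $\{\bar\C=\cdot\}$ as its mirror. The same
proof applies when condition~(1) is replaced by condition~(2) for~$b^*$.

\appendix

\section{Idempotent loops}\label{app:idem}

An implementation may store each summand of $\sigma\diamond\sigma'$ as a
separate loop. In this appendix $G^*$ is built in that way. A loop $\sigma$ is
\emph{idempotent} if it is a summand of $\sigma\diamond\sigma$. It is then
coherent in the sense of~\cite{H25b}, with upper bound~$\sigma$.

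\begin{prop}\label{prop:idem}
If all idempotent loops satisfy condition (1) or (2) of Theorem~\ref{thm:main},
then every solution of $T$ is total.
\end{prop}

Order the field names, and keep only the first summand in the two rules that
create sums. Lemma~\ref{lem:sound} still holds, with the same proof. Write $uv$
for the collapsed normal form of $u[\x:=v]$ under these rules. Write
$\sigma\cdot\sigma'$ for the corresponding product of calls. When it is not
$\Zero$, it is a summand of $\sigma\diamond\sigma'$.

\begin{lem}\label{lem:idem}
A non-empty set of non-zero collapsed terms without sums that is closed under
the product contains some $u$ with $uu=u$.
\end{lem}

\begin{proof}
Such a term is a tree of depth at most $D$ with three kinds of leaves:
\emph{exact} ones $\delta\x$, \emph{weighted} ones $\wt W\delta\x$ and
\emph{unknown} ones $\Omega\delta\x$. Here $\delta$ is a sequence of
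destructors. It reads at a position of length at most $D$, the \emph{address} of
the leaf. We pass to smaller and smaller closed subsets.

\emph{Shapes.} The shape of a term is its tree together with the kinds of its
leaves. From $u$ to $uv$, the only possible changes of shape are that an exact
leaf becomes a larger tree or an inexact leaf, and that a weighted leaf becomes
unknown. Choose a shape that lexicographically maximizes the numbers of inner
nodes, of inexact leaves and of unknown leaves. The terms of that shape form a
closed subset, and we keep only those.

Identify leaves with their positions, and let $a_u(l)$ be the address of $l$
in~$u$. Consider the words $d$ of length at most $D$ that are prefix-comparable
with a leaf. All addresses are such words, as products are non-zero. If $d=le$
for a leaf $l$, put $\lambda d=l$. Otherwise let $\lambda d$ be the first leaf
below $d$, and let $e$ be empty. The rules give $a_{uv}(l)=\Phi_v(a_u(l))$,
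where
\[
  \Phi_v(d)=\begin{cases}
    a_v(\lambda d)\,e\text{, cut to its first $D$ letters}
      & \text{if $\lambda d$ is exact,}\\
    a_v(\lambda d) & \text{otherwise.}
  \end{cases}
\]

\emph{Exact leaves.} These stay exact in products. So their addresses extend
exact leaves and are never cut. The formula $\psi_v(le)=a_v(l)e$ thus defines a
self-map of the set of words extending an exact leaf, and
$\psi_{uv}=\psi_v\circ\psi_u$. These maps form a finite semigroup, which has an
idempotent~$\psi$. Keep the terms with $\psi_v=\psi$. If $l$ is exact and
$a_v(l)=l'e$ with $l'$ a leaf, idempotence gives $a_v(l')=l'$. Hence, when
$\lambda d$ is exact, $\Phi_v(d)$ is independent of $v$ and is fixed by
every~$\Phi_u$.

\emph{Addresses.} We now have $\Phi_{uv}(d)=\Phi_v(\Phi_u(d))$ for all~$d$. For
exact $\lambda d$ this was just shown, and otherwise it is the formula
for~$a_{uv}$. Again choose an idempotent $\Phi$, and keep the terms with
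$\Phi_v=\Phi$. They all have the same addresses $a(l)=\Phi(l)$.

\emph{Weights.} Let $l$ be a weighted leaf and $l'=\lambda a(l)$. The leaf $l'$
is not unknown, since $l$ stays weighted in products. Squaring a term replaces
$W_l$ by $\lceil W_l+W_{l'}+K_l\rceil$. Here $K_l$ depends only on the shape and
the addresses, and $W_{l'}=0$ if $l'$ is exact. If $l'$ is weighted, then
$a(l')=\Phi(a(l))=a(l)$, so $\lambda a(l')=l'$. Under repeated squaring, each
component of $W_{l'}$ therefore iterates a monotone self-map of a finite chain,
and becomes constant. From then on, the same argument applies to~$W_l$. So the
sequence of squares stabilizes, at an idempotent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:idem}]
Suppose a solution is not total, and take states $s_n$ as in the proof of
Theorem~\ref{thm:main}. Color a pair $i<j$ with the set of all collapsed loops
that lead from $s_{2i}$ to~$s_{2j}$. This set contains the product of the
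intermediate calls, so it is not empty. By Ramsey's theorem it is the same set
$E$ for all pairs from an infinite set. Taking three indices from that set and
using Corollary~\ref{cor:leads} shows that $E$ is closed under the product.

Apply Lemma~\ref{lem:idem} to the arguments of the loops in $E$, obtaining~$u$.
Apply it again to the terms $b^*$ with $b\,\f\,u\in E$. This gives $\sigma\in E$
with $\sigma\cdot\sigma=\sigma$. The idempotent loop $\sigma$ leads along an
infinite sequence of states. By the last paragraph of the proof of
Theorem~\ref{thm:main}, it satisfies neither (1) nor~(2).
\end{proof}

\end{document}
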